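\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[K-inductive structure]{A Short Proof that the Noncommutative Fourier Transform is K-inductive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walters proved that the Fourier transform of the rotation C*-algebra $A_\theta$ is K-inductive when $\theta$ lies in certain dense $G_\delta$ sets. We give a short proof that works for every irrational $\theta$. The matrix algebras are built directly from an approximate Rokhlin tower. Their classes are matched by the Chinese remainder theorem, with no computation of topological invariants.
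\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We give a simpler proof of Walters' Structure Theorem \cite[Theorem 1.2]{W} for the noncommutative Fourier transform, and we remove its restriction on the irrational parameter. We first recall the property involved.

A \emph{building block} is a finite direct sum of algebras of the form $M_n(\C)$ or $M_n(C(\mathbb T))$. The fixed point algebra, or orbifold, of an automorphism $\alpha$ of $A$ is denoted by $A^\alpha$.

\begin{dfn}[\cite{W}]\label{def}
An automorphism $\alpha$ of a unital C*-algebra $A$ is \emph{K-inductive} if for every finite $S\subset A$ and $\epsilon>0$ one can find $\alpha$-invariant building blocks $B_1,\dots,B_n\subset A$ whose units $e_j$ satisfy
\[
\|e_jx-xe_j\|<\epsilon,\qquad \dist(e_jxe_j,B_j)<\epsilon\qquad(x\in S),
\]
and $[e_1]+\dots+[e_n]=[1]$ in $K_0(A^\alpha)$.
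\end{dfn}

Let $A_\theta$ be the universal C*-algebra on unitaries $U,V$ with $VU=e^{2\pi i\theta}UV$. Its \emph{Fourier transform} is the automorphism $\sigma$ of order four with
\[
\sigma(U)=V^{-1},\qquad \sigma(V)=U.
\]
Following \cite{W}, a projection $g$ is \emph{cyclic} if $g\sigma^j(g)=0$ for $j=1,2,3$. The invariant projection $g+\sigma(g)+\sigma^2(g)+\sigma^3(g)$ is then called \emph{flat}.

\begin{thm}[Structure Theorem]\label{main}
For every irrational $\theta$, the Fourier transform of $A_\theta$ is K-inductive. More precisely, let $S\subset A_\theta$ be finite and let $\epsilon>0$. Then $A_\theta$ contains full matrix algebras $B_1,B_2,M$, with units $e_1,e_2,g$, such that $g$ is cyclic and the following hold.
\begin{enumerate}
\item The algebras $B_1$, $B_2$ and $B_3=\bigoplus_{j=0}^3\sigma^j(M)$ are $\sigma$-invariant, as are their units $e_1$, $e_2$ and $f=\sum_{j=0}^3\sigma^j(g)$.
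\item $\|e_jx-xe_j\|<\epsilon$ and $\|gx-xg\|<\epsilon$ for $x\in S$ and $j=1,2$.
\item $\dist(e_jxe_j,B_j)<\epsilon$ and $\dist(gxg,M)<\epsilon$ for $x\in S$ and $j=1,2$.
\item There are $\sigma$-invariant unitaries $w,z\in A_\theta$ with
\[
e_1+we_2w^*+zfz^*=1 .
\]
\end{enumerate}
One can take $w=1$.
\end{thm}

Walters proves this for $\theta$ in a family of dense $G_\delta$ sets, and expects it to hold for all irrationals. We know of no earlier proof in that generality. His argument rests on the invariant matrix projections and cyclic projections of \cite{Wcrelle,Wdec}. It evaluates five unbounded traces on them by means of a continuous field of projections \cite{Wfield}. It then uses three specially designed rational approximations of $\theta$ to make the values add up, and concludes by injectivity of the Connes--Chern character.

None of these ingredients is needed here. We construct invariant matrix algebras whose rows and columns are indexed by $(\Z/q\Z)^2$, with $q$ odd, and on which $\sigma$ acts by a quarter turn of the indices. The quarter turn fixes one index and moves the others in orbits of length four. So the unit of the algebra is a single diagonal projection plus a flat projection. We make that diagonal projection equivalent to the complement of a flat projection. Then (4) reduces to one equation between traces,
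\[
q^2a+4q'^2b=1,\qquad a,b\in\Z+\Z\theta,
\]
which can be solved when $q$ is coprime to $2q'$.

The background results we quote are listed in Section \ref{background}. The deepest is that $A_\theta^\sigma$ is AF with a unique trace \cite{ELPW}. We use it for real rank zero, comparison and cancellation in the orbifold, whereas \cite{W} uses cancellation and the computation of $K_0(A_\theta^\sigma)$. It supplies no subalgebras approximating $U$ and $V$; all of those are constructed below.

The construction combines known devices. The weights in Lemma \ref{block} are those with which Orfanos \cite{O} quasidiagonalizes regular representations, following Pimsner and Voiculescu \cite{PV}. They are a form of Berg's technique \cite{B}, which Elliott and Evans \cite{EE} applied to towers in $A_\theta$. Producing matrix units from a projection that compresses given elements to near scalars is Popa's method \cite{Po}. The use of high powers of $U$ and $V$ with prescribed commutation behaviour is familiar from \cite{BKR,Ph}. Two facts on flat projections, Lemma \ref{flat} and Corollary \ref{flatexist}, are essentially in \cite{Wsemi}, and we include their short proofs.

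%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Framework}

\subsection{Notation and Background}\label{background}
Fix an irrational $\theta$. Write $A=A_\theta$, $\Gamma=\Z+\Z\theta$ and $\omega(t)=e^{2\pi it}$. ``Invariant'' means $\sigma$-invariant, and $[\,\cdot\,]$ denotes a class in $K_0(A^\sigma)$. For $n=(n_1,n_2)\in\Z^2$ put
\[
W_n=\omega(\theta n_1n_2/2)\,U^{n_1}V^{n_2},\qquad Rn=(n_2,-n_1).
\]
The commutation relation gives $\sigma(W_n)=W_{Rn}$ and
\begin{equation}\label{shift}
UW_n=\omega(-\theta n_2/2)\,W_{n+(1,0)},\qquad
VW_n=\omega(\theta n_1/2)\,W_{n+(0,1)}.
\end{equation}
The canonical trace $\tau$ is faithful and invariant. The $W_n$ are orthonormal for the inner product $\tau(x^*y)$, whose norm we denote by $\|\cdot\|_2$.

We quote three results. Equivalence of projections is meant in the sense of Murray and von Neumann.

\begin{itemize}
\item[(A)] (Weyl \cite{We}.) The pairs $(\omega(k\theta),\omega(k^2\theta))$, $k\ge1$, are dense in $\mathbb T^2$.

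\item[(B)] (Pimsner--Voiculescu \cite{PV}, Rieffel \cite{R1,R2}.) The traces of the projections of $A$ form the set $\Gamma\cap[0,1]$. If $p,p'\in A$ are projections with $\tau(p)\le\tau(p')$, then $p$ is equivalent in $A$ to a subprojection of $p'$.

\item[(C)] (Echterhoff--L\"uck--Phillips--Walters \cite[Theorem 0.1, Corollary 0.2]{ELPW}.) The algebra $A^\sigma$ is AF, and $\tau$ is its only tracial state. (Uniqueness is stated there for the Morita equivalent algebra $A\rtimes_\sigma\Z_4$.)
\end{itemize}

We use (C) only through three standard consequences. Self-adjoint contractions in $A^\sigma$ can be approximated by ones with finite spectrum (\emph{real rank zero}). If $p,p'\in A^\sigma$ are projections with $\tau(p)<\tau(p')$, then $p$ is equivalent in $A^\sigma$ to a subprojection of $p'$ (\emph{comparison}). If $[p]=[p']$, then $p$ and $p'$ are conjugate by a unitary of $A^\sigma$ (\emph{cancellation}).

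\subsection{Reduction to the Generators}
Let $B\subset A$ be a C*-subalgebra with unit $e$. Call $B$ \emph{$\delta$-adapted} if there are unitaries $b_U,b_V$ of $B$ with
\[
\|Xe-b_X\|<\delta\qquad(X=U,V).
\]
Then $X^*e-b_X^*=X^*(b_X-Xe)b_X^*$ also has norm less than $\delta$. In particular, $\sigma(B)$ is again $\delta$-adapted.

\begin{lem}\label{generators}
For every finite $S\subset A$ and $\epsilon>0$ there is $\delta_0>0$ such that every $\delta_0$-adapted algebra $B$, with unit $e$, satisfies $\|ex-xe\|<\epsilon$ and $\dist(exe,B)<\epsilon$ for all $x\in S$.
\end{lem}

\begin{proof}
If $x$ is a word of length $k$ in $U^{\pm1},V^{\pm1}$, then by induction $xe$ is within $k\delta_0$ of the same word in $b_U^{\pm1},b_V^{\pm1}$. The words span a dense subspace of $A$. So we can choose $\delta_0$, independently of $B$, such that $\dist(xe,B)<\epsilon/2$ for $x\in S\cup S^*$. Multiplying on the left by $e$ and by $1-e$ gives $\dist(exe,B)<\epsilon/2$ and $\|(1-e)xe\|<\epsilon/2$. Finally, $ex-xe=((1-e)x^*e)^*-(1-e)xe$.
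\end{proof}

\subsection{Flat Projections}
Relations between flat projections can be read off from their traces.

\begin{lem}\label{flat}
If $f_0,f_1,f_2$ are flat and $\tau(f_0)=\tau(f_1)+\tau(f_2)$, then $[f_0]=[f_1]+[f_2]$.
\end{lem}

\begin{proof}
Let $f_i$ be the orbit sum of the cyclic projection $g_i$. Then $\tau(g_0)=\tau(g_1)+\tau(g_2)$, so (B) gives $x_1,x_2\in A$ with $x_i^*x_i=g_i$ and $x_1x_1^*+x_2x_2^*=g_0$. Put $y_i=\sum_{j=0}^3\sigma^j(x_i)\in A^\sigma$. Since $x_i=g_0x_ig_i$, all cross terms vanish, and we get $y_i^*y_i=f_i$ and $y_1y_1^*+y_2y_2^*=f_0$.
\end{proof}

\subsection{A Tower with Invariant Base}
The next lemma provides the base of an approximate $L\times L$ Rokhlin tower of almost full trace. The idea is to make $U^k$ and $V^k$ nearly commute, and to take a bump function on a square of side $1/L$ in the resulting torus.

\begin{lem}\label{tower}
Let $L\ge2$ be an integer and let $0<t<1/L^2$. There is a sequence of invariant projections $r_j$ with $\tau(r_j)>t$ and
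\[
\lim_{j\to\infty}\|r_jW_nr_j\|=0\qquad\text{for all } n\in\Z^2\setminus L\Z^2 .
\]
\end{lem}

\begin{proof}
Choose a continuous $\psi:\mathbb T\to[0,1]$ with $\psi(\bar\zeta)=\psi(\zeta)$ that vanishes off the arc $\{\omega(s):|s|<1/(2L)\}$ and whose mean $\mu$ satisfies $\mu^2>t$. Fix $\eta>0$ with $\mu^2-2\eta>t$. By (A) there are integers $k_j\ge1$ with
\[
\omega(k_j\theta)\to\omega(1/L),\qquad \omega(k_j^2\theta)\to1 .
\]
Put $a_j=\psi(U^{k_j})$ and $b_j=\psi(V^{k_j})$. Then $\sigma$ interchanges $a_j$ and $b_j$. The second limit says that $U^{k_j}$ and $V^{k_j}$ asymptotically commute. Approximating $\psi$ by trigonometric polynomials, we find that $\|a_jb_j-b_ja_j\|\to0$ and $\tau(a_jb_j)=\mu^2$.

Since $W_nU^kW_n^*=\omega(n_2k\theta)U^k$, we have
\[
\|a_jW_na_j\|\le\sup_{\zeta\in\mathbb T}\psi(\zeta)\psi(\omega(n_2k_j\theta)\zeta)
\longrightarrow\sup_{\zeta\in\mathbb T}\psi(\zeta)\psi(\omega(n_2/L)\zeta),
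\]
and the limit is $0$ if $L\nmid n_2$. In the same way, $\|b_jW_nb_j\|\to0$ if $L\nmid n_1$.

By real rank zero, there is a self-adjoint contraction $s_j\in A^\sigma$ with finite spectrum within $\eta/j$ of the invariant element $\frac12(a_jb_j+b_ja_j)$. Then $s_jW_ns_j$ is asymptotic both to $b_j(a_jW_na_j)b_j$ and to $a_j(b_jW_nb_j)a_j$. Hence it tends to $0$ for $n\notin L\Z^2$. Let $r_j\in A^\sigma$ be the spectral projection of $s_j$ for $(\eta,1]$. Then
\[
\|r_jW_nr_j\|\le\eta^{-2}\|s_jW_ns_j\|\to0 .
\]
Also $s_j\le r_j+\eta$, so $\tau(r_j)\ge\mu^2-2\eta>t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Structure Theorem}

All the matrix algebras in Theorem \ref{main} come from one lemma.

\begin{lem}\label{block}
Let $\delta>0$, let $0<\lambda<1$, and let $d\ge1$ be an integer. There are an integer $q>d$ coprime to $2d$, an invariant projection $r$ with $q^2\tau(r)>\lambda$, and elements $v_c\in A$, indexed by $c\in(\Z/q\Z)^2$, such that:
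\begin{enumerate}
\item $v_c^*v_c=r$, \ $v_c^*v_{c'}=0$ for $c\ne c'$, \ and $\sigma(v_c)=v_{Rc}$;
\item for every nonzero projection $h\le r$ in $A$, the matrix algebra
\[
B(h)=\operatorname{span}\{v_chv_{c'}^*\}\cong M_{q^2}(\C)
\]
is $\delta$-adapted.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an odd $N$ with $\sqrt{2/N}<\delta/2$. Since $d\theta$ is irrational, there are arbitrarily large $q\equiv1\pmod{2d}$ with $|\omega(q\theta/2)-1|<\delta/2$. Choose one such that $q>N$ and $q^2/L^2>\lambda$, where $L=q+N+1$.

\smallskip
\emph{Step 1: orthonormal vectors.} For $i\in\Z$ let $\chi_i$ be the indicator function of $\{m\in\Z:|m-i|<q/2\}$. This interval meets each residue class modulo $q$ exactly once. Put
\[
\varphi=\Big(\frac1N\sum_{|i|<N/2}\chi_i\Big)^{1/2}.
\]
The function $\varphi$ is even and vanishes for $|m|\ge(q+N)/2$. As $m$ runs over any one residue class,
\begin{equation}\label{weights}
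\sum_m\varphi(m)^2=1,\qquad \sum_m|\varphi(m+1)-\varphi(m)|^2\le\frac2N .
\end{equation}
For the inequality, note that $|x-y|^2\le|x^2-y^2|$ for $x,y\ge0$, and that $\varphi(\,\cdot+1)^2-\varphi^2$ telescopes to a function of the form $(\chi_i-\chi_{i'})/N$.

Regard $c\in(\Z/q\Z)^2$ as a coset in $\Z^2$, and let $(c_1,c_2)$ be its representative with $|c_1|,|c_2|<q/2$. Define
\[
\xi_c=\sum_{n\in c}\varphi(n_1)\varphi(n_2)W_n .
\]
The $\xi_c$ are orthonormal, and $\sigma(\xi_c)=\xi_{Rc}$. Put
\[
\Delta^U_c=U\xi_c-\omega(-\theta c_2/2)\,\xi_{c+(1,0)},\qquad
\Delta^V_c=V\xi_c-\omega(\theta c_1/2)\,\xi_{c+(0,1)} .
\]
By \eqref{shift},
\[
\Delta_c^U=\sum_{n\in c}\big[\omega(-\theta n_2/2)\varphi(n_1)-\omega(-\theta c_2/2)\varphi(n_1+1)\big]\varphi(n_2)\,W_{n+(1,0)} .
\]
In every nonzero term we have $n_2-c_2\in\{0,\pm q\}$. So \eqref{weights} gives
\[
\|\Delta^U_c\|_2\le|\omega(q\theta/2)-1|+\sqrt{2/N}<\delta .
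\]
The $\Delta^U_c$ are mutually orthogonal, because they are supported on different cosets. The same two statements hold for the $\Delta^V_c$. In terms of the row $\xi=(\xi_c)_c$ we have
\[
X\xi-\xi u_X=(\Delta^X_c)_c\qquad(X=U,V),
\]
where $u_X\in M_{q^2}(\C)$ is a permutation matrix times a diagonal unitary.

\smallskip
\emph{Step 2: partial isometries.} Take $r_j$ from Lemma \ref{tower}, with $t=\lambda/q^2$. All the $\xi_c$ and $\Delta_c^X$ lie in the span of the $W_n$ with $|n_1|,|n_2|<L/2$. For two distinct such indices $n,n'$, the product $W_{n}^*W_{n'}$ is a scalar multiple of $W_{n'-n}$, and $n'-n\notin L\Z^2$. Therefore
\[
\|r_jx^*x'r_j-\tau(x^*x')r_j\|\to0
\]
for all $x,x'$ in this span. Apply this entrywise to the rows $y_j=(\xi_cr_j)_c$ and $Xy_j-y_ju_X=(\Delta_c^Xr_j)_c$. By the C*-identity we obtain
\[
\|y_j^*y_j-1\otimes r_j\|\to0,\qquad
\|Xy_j-y_ju_X\|\to\max_c\|\Delta^X_c\|_2<\delta .
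\]
Thus, for large $j$, the matrix $y_j^*y_j$ is invertible in $M_{q^2}(r_jAr_j)$, and the distance from $y_j(y_j^*y_j)^{-1/2}$ to $y_j$ tends to $0$. Fix a large $j$, and put $r=r_j$ and $v=(v_c)_c=y_j(y_j^*y_j)^{-1/2}$. Then
\begin{equation}\label{intertwine}
v^*v=1\otimes r,\qquad \|Xv-vu_X\|<\delta\qquad(X=U,V).
\end{equation}
We have $\sigma(y_j)=y_jP$, where $P$ is the permutation matrix of $R$. Hence
\[
\sigma(v)=y_jP\,(P^*y_j^*y_jP)^{-1/2}=vP,
\]
which completes the proof of (1).

Now let $0\ne h\le r$. The map $T\mapsto v(T\otimes h)v^*$ is an isomorphism from $M_{q^2}(\C)$ onto $B(h)$. So $B(h)$ has unit $e=v(1\otimes h)v^*$ and contains the unitaries $b_X=v(u_X\otimes h)v^*$. By \eqref{intertwine}, the element $Xe-b_X=(Xv-vu_X)(1\otimes h)v^*$ has norm less than $\delta$. This proves (2).
\end{proof}

With the notation of the lemma, define
\[
\Phi:rAr\to A,\qquad \Phi(x)=\sum_cv_cxv_c^* .
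\]
This is a $*$-homomorphism that commutes with $\sigma$ and multiplies traces by $q^2$. The unit of $B(h)$ is $\Phi(h)$.

Suppose that $h\le r$ is invariant. Then $B(h)$ is invariant. Since $q$ is odd and $R^2=-1$, every $c\neq0$ has an $R$-orbit of length four. Hence $\sum_{c\ne0}v_chv_c^*$ is flat: a cyclic projection for it is obtained by summing over one index from each orbit. The remaining term $v_0hv_0^*$ is equivalent to $h$ in $A^\sigma$, because $v_0$ is invariant. Thus
\begin{equation}\label{key}
[\Phi(h)]=[h]+[f_h],\qquad\text{where $f_h$ is flat of trace }(q^2-1)\tau(h).
\end{equation}

\begin{cor}\label{flatexist}
Let $p$ be an invariant projection, and let $t\in4\Gamma$ satisfy $0<t<\tau(p)$. Then $p$ has a flat subprojection of trace $t$.
\end{cor}

\begin{proof}
The flat projection $f_r$ has trace greater than $\lambda(1-d^{-2})$, which exceeds $t$ for suitable $\lambda$ and $d$. By (B), a cyclic projection for $f_r$ has a subprojection of trace $t/4$. This subprojection is again cyclic, so there is a flat projection of trace $t$. Comparison moves it under $p$ by an invariant partial isometry, and this preserves flatness.
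\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta_0$ from Lemma \ref{generators}. Apply Lemma \ref{block} twice, with $\delta=\delta_0/4$ and $\lambda=2/3$. The first application, with $d=1$, gives $q,r,\Phi,B(\cdot)$. The second, with $d=q$, gives $q',r',\Phi',B'(\cdot)$.

The integers $q^2$ and $4q'^2$ are coprime. So there is an integer $k$ with $q^2\mid k$ and $4q'^2\mid(1-k)$. The set $k+4q^2q'^2\Gamma$ is dense in $\mathbb R$; choose a point $t$ of it in $(\frac13,\frac23)$. Then $a=t/q^2$ and $b=(1-t)/(4q'^2)$ belong to $\Gamma$, and
\[
0<a<\tau(r),\qquad 0<4b<\tau(r') .
\]
Since $q$ is odd, we also have
\begin{equation}\label{traces}
1-a=(q^2-1)a+4q'^2b\ \in\ 4\Gamma .
\end{equation}

Corollary \ref{flatexist} gives a flat projection $f_0$ of trace $1-a$, and a cyclic projection $h'\le r'$ of trace $b$. By comparison, $1-f_0$ is equivalent in $A^\sigma$ to an invariant projection $h\le r$, of trace $a$. Put
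\[
M=B'(h'),\qquad g=\Phi'(h').
\]
As $\Phi'$ is a homomorphism commuting with $\sigma$, the projection $g$ is cyclic. Its orbit sum $f$ has trace $4q'^2b$. By \eqref{traces} and Lemma \ref{flat}, we have $[f_0]=[f_h]+[f]$. So \eqref{key} gives
\[
[\Phi(h)]+[f]=[h]+[f_h]+[f]=[1-f_0]+[f_0]=[1].
\]
By cancellation, there is an invariant unitary $z$ with $zfz^*=1-\Phi(h)$.

Using Corollary \ref{flatexist} once more, write $h=h_1+h_2$ with $h_1,h_2$ nonzero invariant projections. Put $B_j=B(h_j)$ and $e_j=\Phi(h_j)$ for $j=1,2$. Then (1) holds, and
\[
e_1+e_2+zfz^*=1,
\]
which is (4) with $w=1$. The algebras $B_1,B_2,M$ are $\delta$-adapted, so Lemma \ref{generators} gives (2) and (3). That lemma also applies to $B_3$, which is an orthogonal sum of four $\delta$-adapted algebras and is therefore $\delta_0$-adapted. Hence $B_1,B_2,B_3$ satisfy Definition \ref{def}, and $\sigma$ is K-inductive.
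\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
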